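\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}

\title[A Short Proof of the Sharp Regularity Thresholds]{A Short Proof of the Sharp Regularity Thresholds for Viscous Katz--Pavlovi\'c Dyadic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B44, 76D03}
\keywords{dyadic model, global regularity, finite-time blow-up, weighted energy inequality}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhang's two theorems on the viscous Katz--Pavlovi\'c dyadic model with non-negative smooth data. For the scales $N_n=N_0^{b^n}$, $1<b<2$, all such data produce globally smooth solutions exactly when $\alpha\geq1/(b+2)$. For the scales $N_n=N_0\Lambda^n$, they do so when $\alpha\geq1/3$ and $4\alpha-1>(\log2)/(2\log\Lambda)$. The main observation is that the energy inequality with non-increasing weights, read at a fixed time, bounds the critical norm of the solution by a norm of its time derivative. This removes the backward propagation argument of the original proof. Fixed-point constructions, continuation criteria, and waiting times are not needed either. A brief additional argument allows equality in the condition on $\Lambda$, which covers the case $\alpha=1/3$, $\Lambda=2^{3/2}$.
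\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Dyadic models replace the Navier--Stokes equations by a chain of ordinary differential equations, one for each frequency shell. In the model of Katz and Pavlovi\'c \cite{KP}, a non-negative solution sends energy only towards higher shells, and the question is how much dissipation is needed to keep it smooth. Zhang \cite{Zhang} recently answered this question for super-exponential shells and for geometric shells with a large enough ratio.

We prove both results by a shorter route. The argument keeps Zhang's estimate for the time derivative, which we reprove, and deduces regularity from it by means of the energy inequality and the pigeonhole principle. No result on dyadic models is assumed in the proofs.

\subsection{The models and functional setting}

Given $\nu>0$, $\alpha\geq0$, and a non-negative sequence $h=(h_n)_{n\geq0}$, the system is
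\begin{equation}
  \dot u_n+\nu N_n^{2\alpha}u_n=N_{n-1}u_{n-1}^2-N_nu_nu_{n+1},
  \qquad u_n(0)=h_n,\qquad n\geq0.
  \label{eq:model}
\end{equation}
Terms with index $-1$ are always zero. The scales belong to one of two families:
\[
  \begin{aligned}
    &\text{super-exponential:} && N_n=N_0^{b^n}, && N_0>1,\quad 1<b<2;\\
    &\text{geometric:} && N_n=N_0\Lambda^n, && N_0>0,\quad \Lambda>1.
  \end{aligned}
\]
The space $H_N^s$ has norm $\|u\|_{H_N^s}=(\sum_nN_n^{2s}u_n^2)^{1/2}$, and the smooth data are the elements of $H_N^\infty=\bigcap_{s>0}H_N^s$.

By a \emph{solution} we mean any sequence of $C^1$ functions satisfying \eqref{eq:model} on a time interval starting at $0$. We show in Section~\ref{sec:preliminaries} that, for non-negative $h\in\ell^2$, every solution is non-negative, takes values in $\ell^2$, and satisfies the energy inequality between any two times. Thus there is no need to distinguish the finite-energy and Leray--Hopf solutions of \cite{Zhang} from arbitrary solutions.

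A solution is \emph{smooth} if each $H_N^s$ norm is bounded on compact subintervals of its domain. The maximal smooth existence time $T_{\max}$ is the supremum of those $T$ for which a smooth solution exists on $[0,T]$.

\subsection{Main results}

The following two statements contain Theorems~1.1 and~1.2 of \cite{Zhang}.

\begin{theorem}[Super-exponential threshold]
  \label{thm:main-superexp}
  Consider super-exponential scales and any $\nu>0$.
  \begin{enumerate}
    \item Suppose that $\alpha\geq1/(b+2)$. For each non-negative $h\in H_N^\infty$, the system \eqref{eq:model} has exactly one solution on $[0,\infty)$. It is a non-negative Leray--Hopf solution, and
    \begin{equation}
      \sup_{t\geq0}\|u(t)\|_{H_N^s}<\infty\qquad\text{for all }s>0.
      \label{eq:uniform-smoothness}
    \end{equation}
    \item Suppose that $0\leq\alpha<1/(b+2)$. Then $0<T_{\max}<\infty$ for the datum $h=(a,0,0,\ldots)$ whenever $a$ is large enough.
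  \end{enumerate}
\end{theorem}

In the second case, Theorem~\ref{thm:blowup} shows that one datum loses $H_N^s$ regularity for all $s>1/(b+2)$ at once.

\begin{theorem}[Geometric-shell regularity]
  \label{thm:main-geometric}
  Consider geometric scales and any $\nu>0$. The conclusions of Theorem~\ref{thm:main-superexp}\textup{(1)} hold provided that
  \begin{equation}
    \alpha\geq\frac13,\qquad 4\alpha-1\geq\frac{\log2}{2\log\Lambda}.
    \label{eq:geometric-conditions}
  \end{equation}
  If $\Lambda\geq2^{3/2}$, they therefore hold for all $\alpha\geq1/3$.
\end{theorem}

In \cite{Zhang} the second inequality in \eqref{eq:geometric-conditions} is strict, and the pair $\alpha=1/3$, $\Lambda=2^{3/2}$ is left undecided \cite[Remark~6.4]{Zhang}. We treat the case of equality separately in Subsection~\ref{subsec:equality}. Nothing else depends on that subsection.

\subsection{Previous work}

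For geometric shells, blow-up was proved for $\alpha<1/4$ by Katz and Pavlovi\'c \cite{KP} and for $0<\alpha<1/3$ by Cheskidov \cite[Theorem~5.3]{Cheskidov}. The exponent $1/3$ in Theorem~\ref{thm:main-geometric} therefore cannot be lowered. Regularity was obtained for $\alpha\geq1/2$ in \cite{Cheskidov}, and for $2/5\leq\alpha<1/2$ with $\Lambda^\alpha=2$ by Barbato, Morandin, and Romito \cite{BMR}. Zhang \cite{Zhang} reached $\alpha=1/3$ and, prompted by Palasek's work on the Obukhov model \cite{Palasek}, also treated super-exponential shells. We know of no other proof of Zhang's theorems.

Several of our ingredients are borrowed. The decisive fact that $\sum_n2^{-n}\dot u_n^2$ does not increase is due to Zhang \cite[Theorem~3.3]{Zhang}. We also take from \cite{Zhang} the rescaling exponents, the remark that smallness passes from one shell to the next, and the use of a linear functional for blow-up. The weighted estimate for the difference of two solutions is due to Barbato, Flandoli, and Morandin \cite{BFM}, and its viscous form appears in the proof of \cite[Proposition~3.2]{BMR}. Positivity and Galerkin approximation are handled as in \cite{Cheskidov}, and Proposition~\ref{prop:smoothness} is a variant of \cite[Proposition~3.3]{BMR}. The idea of bounding the time derivative first, and then reading a spatial bound from the energy identity, is classical for the Navier--Stokes equations; see Ladyzhenskaya \cite{Ladyzhenskaya}. Our main point is that a weighted form of this idea gives exactly the critical norm of the dyadic model.

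\subsection{Proof strategy}

Take $\nu=1$, and let $q=1/(b+2)$ for super-exponential shells and $q=1-2\alpha$ for geometric shells. Put $x_n=N_n^qu_n$ and $r_n=N_n^{q-2\alpha}\dot u_n$. Regularity rests on two inequalities, valid at each time:
\[
  x_n\leq x_{n-1}^2+|r_n|,
  \qquad\qquad
  \sum_{n\geq0}x_n^2\leq\sum_{n\geq0}r_n^2.
\]
The first is the equation with its outflow term discarded. The second is the energy inequality with weights $N_n^{2(q-\alpha)}$. These weights are non-increasing exactly when $\alpha\geq q$, that is, when $\alpha\geq1/(b+2)$ or $\alpha\geq1/3$, respectively.

The estimate for the time derivative bounds $\sum_nr_n^2$ and gives $|r_n|\leq1/4$ on high shells. By the second inequality, every long enough block of shells contains one with $x_n\leq1/2$. By the first, all later shells obey the same bound. Repeated squaring of this bound then gives smoothness.

These steps replace the backward propagation lemma with its nonlinear comparison sequence \cite[Section~3.3]{Zhang} and the waiting-time construction \cite[Section~5.3]{Zhang}. They apply directly to a global solution obtained by Galerkin approximation, so the two local existence and continuation theories of \cite[Section~2]{Zhang} are not required. For blow-up we use the explicit functional $\sum_n2^nN_n^{-q}u_n$, which involves no auxiliary exponent and no cutoff shell.

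\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} proves two summation inequalities and uniqueness. Section~\ref{sec:acceleration} contains the regularity argument for both families of scales. Blow-up is proved in Section~\ref{sec:blowup}, and Sections~\ref{sec:superexp} and~\ref{sec:geometric} complete the proofs of the main theorems.

\section{Preliminaries and Solution Theory}
\label{sec:preliminaries}

Replacing $u(t)$ by $\nu^{-1}u(t/\nu)$, we assume from now on that $\nu=1$. Both families of scales are increasing and satisfy
\begin{equation}
  N_n\leq N_{n-1}^2\ \text{ for large }n,\qquad
  2^{-n}\log N_n\longrightarrow0,\qquad
  \sum_{n\geq0}N_n^{-2}<\infty.
  \label{eq:scales}
\end{equation}
By the last property, bounds on $\sup_nN_n^s|u_n|$ for all $s$ are equivalent to bounds on $\|u\|_{H_N^s}$ for all $s$.

\subsection{Positivity and the weighted energy inequality}

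The $n$th equation implies
\[
  \dot u_n+(N_n^{2\alpha}+N_nu_{n+1})u_n\geq0.
\]
An integrating factor shows that $u_n$ stays non-negative if $h_n\geq0$.

To treat solutions and their approximations together, we call $u_0,\ldots,u_{M+1}$ an \emph{$M$-block} if these are non-negative $C^1$ functions satisfying the differential equations in \eqref{eq:model} for $0\leq n\leq M$.

\begin{lemma}[Weighted energy inequality]
  \label{lem:energy}
  If $u$ is an $M$-block and $w_0\geq w_1\geq\dots\geq w_M\geq0$, then
  \[
    \sum_{n=0}^Mw_nu_n\bigl(\dot u_n+N_n^{2\alpha}u_n\bigr)\leq0.
  \]
\end{lemma}

\begin{proof}
  In terms of the fluxes $\Pi_n=N_nu_n^2u_{n+1}\geq0$, the sum equals
  \[
    \sum_{n=0}^Mw_n(\Pi_{n-1}-\Pi_n)
    =\sum_{n=0}^{M-1}(w_{n+1}-w_n)\Pi_n-w_M\Pi_M\leq0.\qedhere
  \]
\end{proof}

Let $u$ be any solution with non-negative datum $h\in\ell^2$. Taking $w_n=1$, integrating, and letting $M\to\infty$, we obtain
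\[
  \|u(t)\|_{\ell^2}^2+2\int_{t_0}^t\|u(\tau)\|_{H_N^\alpha}^2\,\dd\tau
  \leq\|u(t_0)\|_{\ell^2}^2,\qquad 0\leq t_0\leq t.
\]
Hence $u$ is a non-negative Leray--Hopf solution, and
\begin{equation}
  0\leq u_n(t)\leq\|h\|_{\ell^2}.
  \label{eq:coordinate-bound}
\end{equation}

\subsection{Differences of solutions and uniqueness}

\begin{lemma}[Weighted difference estimate \cite{BFM,BMR}]
  \label{lem:difference}
  If $u$ and $v$ are $M$-blocks and $z=u-v$, then
  \[
    \frac{\dd}{\dd t}\sum_{n=0}^M2^{-n}z_n^2
    +2\sum_{n=0}^M2^{-n}N_n^{2\alpha}z_n^2
    \leq2^{-M}N_M\bigl(u_M^2v_{M+1}+v_M^2u_{M+1}\bigr).
  \]
\end{lemma}

\begin{proof}
  Let $y=u+v\geq0$. Subtracting the equations gives
  \[
    \dot z_n+N_n^{2\alpha}z_n
    =N_{n-1}y_{n-1}z_{n-1}-\tfrac12N_n(y_nz_{n+1}+y_{n+1}z_n).
  \]
  Multiply by $2^{1-n}z_n$. With $F_n=2^{-n}N_ny_nz_nz_{n+1}$, the right-hand side becomes
  \[
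    F_{n-1}-F_n-2^{-n}N_ny_{n+1}z_n^2\leq F_{n-1}-F_n.
  \]
  Its sum over $0\leq n\leq M$ is therefore at most
  \[
    -F_M=-2^{-M}N_M(u_M^2-v_M^2)(u_{M+1}-v_{M+1}).
  \]
  Expand this product and discard the two non-positive terms.
\end{proof}

\begin{proposition}[Weak--strong uniqueness]
  \label{prop:uniqueness}
  Let $u$ and $v$ be solutions on $[0,T]$ with the same non-negative datum $h$. If $u$ is smooth, then $v=u$.
\end{proposition}

\begin{proof}
  Smoothness gives a constant $C$ with $N_nu_n\leq C$ on $[0,T]$ for all $n$, and then also $N_nu_{n+1}\leq C$. By Lemma~\ref{lem:difference} and \eqref{eq:coordinate-bound},
  \[
    2^{-n}\bigl(u_n(t)-v_n(t)\bigr)^2\leq2^{1-M}C\|h\|_{\ell^2}^2\,T,
    \qquad n\leq M,\quad 0\leq t\leq T.
  \]
  Fix $n$ and let $M\to\infty$.
\end{proof}

\section{Weighted Acceleration and the Critical Norm}
\label{sec:acceleration}

In this section the scales belong to either family, and $h\in H_N^\infty$ is non-negative.

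\subsection{Existence and the weighted acceleration estimate}

We obtain the estimate of \cite[Theorem~3.3]{Zhang} as one does for contraction semigroups, by comparing a solution with its time translate. The sequence
\[
  g_n:=N_n^{2\alpha}h_n+N_{n-1}h_{n-1}^2+N_nh_nh_{n+1}
\]
is bounded because $h$ is smooth, so $A:=\sum_n2^{-n}g_n^2$ is finite.

\begin{proposition}[A global solution with bounded acceleration]
  \label{prop:existence}
  For every $\alpha\geq0$, there is a solution $u$ on $[0,\infty)$ with datum $h$ such that
  \begin{equation}
    \sum_{n\geq0}2^{-n}\dot u_n(t)^2
    +2\int_0^t\sum_{n\geq0}2^{-n}N_n^{2\alpha}\dot u_n(\tau)^2\,\dd\tau\leq A,
    \qquad t\geq0.
    \label{eq:acceleration}
  \end{equation}
\end{proposition}

\begin{proof}
  Let $u^M$ solve \eqref{eq:model} for $n\leq M$, with $u_n^M\equiv0$ for $n>M$. The integrating factor shows that $u^M$ is non-negative, so it is an $M$-block. By Lemma~\ref{lem:energy} it satisfies \eqref{eq:coordinate-bound}, and hence it exists for all $t\geq0$.

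  Apply Lemma~\ref{lem:difference} to $u^M(\cdot+\delta)$ and $u^M$. The right-hand side is zero. Integrate over $[0,t]$, divide by $\delta^2$, and let $\delta\downarrow0$. Since $|\dot u_n^M(0)|\leq g_n$, this proves \eqref{eq:acceleration} for $u^M$.

  In particular, $u_n^M$ and $\dot u_n^M$ are bounded uniformly in $M$ and $t$ for each $n$. By the Arzel\`a--Ascoli theorem, every coordinate converges locally uniformly along a diagonal subsequence. By the equations, so does its derivative. The limit is thus a solution, and it satisfies \eqref{eq:acceleration} by Fatou's lemma.
\end{proof}

The integral term in \eqref{eq:acceleration} is used only in Subsection~\ref{subsec:equality}.

\subsection{The critical norm and the critical tail}

For the rest of this section, $u$ is the solution of Proposition~\ref{prop:existence}, and we assume that $q\in\mathbb R$ satisfies
\begin{equation}
  \begin{gathered}
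    q\leq\alpha,\qquad
    N_{n-1}^{1-2q}\leq N_n^{2\alpha-q}\quad(n\geq1),\\
    \varepsilon_n:=2^{n/2}N_n^{q-2\alpha}\ \text{ is bounded}.
  \end{gathered}
  \label{eq:hypotheses}
\end{equation}
Define
\[
  x_n:=N_n^qu_n,\qquad
  r_n:=N_n^{-2\alpha}\dot x_n=\varepsilon_n2^{-n/2}\dot u_n,\qquad
  X_n:=\sup_{t\geq0}x_n(t),
\]
and let $K:=A\sup_n\varepsilon_n^2$. Each $X_n$ is finite by \eqref{eq:coordinate-bound}. Multiplying the $n$th equation by $N_n^{q-2\alpha}$ and discarding the outflow term, we get
\begin{equation}
  r_n+x_n\leq x_{n-1}^2,\qquad n\geq0,
  \label{eq:one-step}
\end{equation}
because for $n\geq1$ the inflow term becomes $N_n^{q-2\alpha}N_{n-1}^{1-2q}x_{n-1}^2\leq x_{n-1}^2$.

The next lemma is the main observation.

\begin{lemma}[Critical-norm bound]
  \label{lem:critical-norm}
  At every time $t\geq0$,
  \[
    \sum_{n\geq0}x_n^2\leq\sum_{n\geq0}r_n^2\leq K.
  \]
\end{lemma}

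\begin{proof}
  Since $q\leq\alpha$, the weights $w_n=N_n^{2(q-\alpha)}$ are non-increasing. For these weights, Lemma~\ref{lem:energy} reads
  \[
    \sum_{n=0}^Mx_n(r_n+x_n)\leq0.
  \]
  As $x_n^2-r_n^2\leq2x_n(r_n+x_n)$, the first inequality follows on letting $M\to\infty$. The second follows from \eqref{eq:acceleration}.
\end{proof}

\begin{lemma}[Small critical tail]
  \label{lem:tail}
  If $\varepsilon_n\to0$, then $X_n\leq1/2$ for all large $n$.
\end{lemma}

\begin{proof}
  By \eqref{eq:acceleration} we have $|r_n|\leq\sqrt A\,\varepsilon_n$. Choose $m$ such that $|r_n(t)|\leq1/4$ for all $n>m$ and $t\geq0$, and choose an integer $L>4K$.

  Fix $t$. By Lemma~\ref{lem:critical-norm}, the numbers $x_{m+1}(t),\ldots,x_{m+L}(t)$ cannot all exceed $1/2$. If $x_j(t)\leq1/2$ and $j>m$, then \eqref{eq:one-step} gives
  \[
    x_{j+1}(t)\leq\tfrac14+\tfrac14=\tfrac12.
  \]
  By induction, $x_n(t)\leq1/2$ for all $n\geq m+L$. The index $m+L$ does not depend on $t$.
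\end{proof}

\subsection{Smoothness from a small critical tail}

\begin{proposition}[Regularity criterion]
  \label{prop:smoothness}
  If $X_n\leq1/2$ for all large $n$, then $u$ satisfies \eqref{eq:uniform-smoothness} and is the only solution with datum $h$.
\end{proposition}

\begin{proof}
  By \eqref{eq:one-step}, $\dot x_n\leq N_n^{2\alpha}(X_{n-1}^2-x_n)$. Integrating this linear inequality gives
  \begin{equation}
    X_n\leq\max\{x_n(0),X_{n-1}^2\}.
    \label{eq:squaring}
  \end{equation}
  Fix $s>0$. Since $h$ is smooth and \eqref{eq:scales} holds, we can choose $k$ so large that $X_k\leq1/2$ and
  \[
    x_n(0)\leq N_n^{-s},\qquad N_{n-1}^{-2s}\leq N_n^{-s},\qquad n>k.
  \]
  Induction in \eqref{eq:squaring} yields
  \[
    X_n\leq\max\bigl\{N_n^{-s},\,2^{-2^{n-k}}\bigr\},\qquad n\geq k.
  \]
  Because $2^{-n}\log N_n\to0$, the maximum equals $N_n^{-s}$ for large $n$. Hence $N_n^{s+q}u_n(t)$ is bounded uniformly in $n$ and $t$. As $s$ is arbitrary, \eqref{eq:uniform-smoothness} follows. Proposition~\ref{prop:uniqueness} gives uniqueness.
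\end{proof}

\section{Finite-Time Blow-up for Super-Exponential Shells}
\label{sec:blowup}

\subsection{The blow-up theorem}

Let the scales be super-exponential, and put $q=1/(b+2)$. Since $1-2q=bq$ and $b^n/n\to\infty$, we have
\begin{equation}
  N_n^{1-2q}=N_{n+1}^q,\qquad\quad
  \sum_{n\geq0}2^nN_n^{-c}<\infty\quad\text{for all }c>0.
  \label{eq:superexp-facts}
\end{equation}
In this section $0\leq\alpha<q$. Set
\[
  d_n:=N_n^{2(\alpha-q)},\qquad
  D:=\sum_{n\geq0}2^nd_n^2,\qquad
  S:=\sum_{n\geq0}2^nN_n^{-4q}.
\]
Both sums are finite by \eqref{eq:superexp-facts}.

\begin{theorem}[Finite-time loss of regularity]
  \label{thm:blowup}
  Let $h=(a,0,0,\ldots)$ with $a\geq N_0^q\sqrt{2SD}$, and let $T_*:=2SN_0^q/a$. Any solution on $[0,T_*]$ with datum $h$ satisfies
  \[
    \sup_{0\leq t\leq T_*}\|u(t)\|_{H_N^s}=\infty\qquad\text{for all }s>q.
  \]
  Moreover, $0<T_{\max}\leq T_*$.
\end{theorem}

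\subsection{Proof of the blow-up theorem}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
  Write $x_n=N_n^qu_n$. By \eqref{eq:superexp-facts}, the equations become
  \begin{equation}
    N_n^{-q}\dot u_n=x_{n-1}^2-x_nx_{n+1}-d_nx_n.
    \label{eq:rescaled}
  \end{equation}
  Suppose that $\|u\|_{H_N^s}\leq C$ on $[0,T_*]$ for some $s>q$, and let
  \[
    H:=\sum_{n\geq0}2^nN_n^{-q}u_n=\sum_{n\geq0}2^nN_n^{-2q}x_n,
    \qquad
    P:=\sum_{n\geq0}2^nx_n^2.
  \]
  We have $0\leq x_n\leq CN_n^{q-s}$. By \eqref{eq:superexp-facts} and \eqref{eq:rescaled}, both series and the termwise derivative of $H$ converge uniformly on $[0,T_*]$. Thus $H$ is $C^1$. Using $x_nx_{n+1}\leq\frac12x_n^2+\frac12x_{n+1}^2$ and $d_nx_n\leq\frac14x_n^2+d_n^2$, we find
  \begin{align*}
    H'&=2P-\sum_{n\geq0}2^nx_nx_{n+1}-\sum_{n\geq0}2^nd_nx_n\\
      &\geq2P-\tfrac34P-\bigl(\tfrac14P+D\bigr)
       =P-D\geq\frac{H^2}{S}-D,
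  \end{align*}
  where the last step is the Cauchy--Schwarz inequality.

  Since $H(0)=aN_0^{-q}\geq\sqrt{2SD}$, it follows that $H'\geq H^2/(2S)>0$ whenever $H\geq H(0)$. Hence $H$ never falls below $H(0)$, and $(1/H)'\leq-1/(2S)$ on $[0,T_*]$. This gives the contradiction
  \[
    0<\frac1{H(T_*)}\leq\frac1{H(0)}-\frac{T_*}{2S}=0.
  \]
  The first assertion follows, and with it $T_{\max}\leq T_*$.

  It remains to see that the solution of Proposition~\ref{prop:existence} is smooth for a short time. Let $\sigma=1/(2-b)$ and $y_n=N_n^\sigma u_n$. Then $y_0\leq aN_0^\sigma$. For $n\geq1$ we have $y_n(0)=0$ and $\dot y_n\leq y_{n-1}^2$, because $N_n^\sigma N_{n-1}=N_{n-1}^{2\sigma}$. With $\tau=1/(2aN_0^\sigma)$, the numbers $Y_n=\tau\sup_{[0,\tau]}y_n$ therefore satisfy $Y_0\leq1/2$ and $Y_n\leq Y_{n-1}^2$. So $Y_n\leq2^{-2^n}$, which by \eqref{eq:scales} decays faster than every power of $N_n$. Hence $T_{\max}\geq\tau$.
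\end{proof}

\section{Global Regularity for Super-Exponential Shells}
\label{sec:superexp}

Only the hypotheses of Section~\ref{sec:acceleration} remain to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:main-superexp}]
  Part (2) is contained in Theorem~\ref{thm:blowup}. For part (1), take $q=1/(b+2)\leq\alpha$. Since $N_n>1$, \eqref{eq:superexp-facts} gives
  \[
    N_{n-1}^{1-2q}=N_n^q\leq N_n^{2\alpha-q},\qquad
    \varepsilon_n\leq2^{n/2}N_n^{-q}\longrightarrow0.
  \]
  Thus \eqref{eq:hypotheses} holds, and Lemma~\ref{lem:tail} and Proposition~\ref{prop:smoothness} give \eqref{eq:uniform-smoothness} and uniqueness. The solution is non-negative and Leray--Hopf by Section~\ref{sec:preliminaries}.
\end{proof}

\section{Global Regularity for Geometric Shells}
\label{sec:geometric}

\subsection{The regularity theorem}

Assume \eqref{eq:geometric-conditions} and take $q=1-2\alpha$. Then $q\leq\alpha$ because $\alpha\geq1/3$. Next, $1-2q=2\alpha-q=4\alpha-1>0$, so $N_{n-1}^{1-2q}\leq N_n^{2\alpha-q}$. Finally,
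\begin{equation}
  \varepsilon_n=N_0^{1-4\alpha}\bigl(\sqrt2\,\Lambda^{1-4\alpha}\bigr)^n,
  \label{eq:geometric-epsilon}
\end{equation}
and the second condition in \eqref{eq:geometric-conditions} says that $\sqrt2\,\Lambda^{1-4\alpha}\leq1$. Hence \eqref{eq:hypotheses} holds.

\begin{proof}[Proof of Theorem~\ref{thm:main-geometric} when $4\alpha-1>(\log2)/(2\log\Lambda)$]
  By \eqref{eq:geometric-epsilon}, $\varepsilon_n\to0$. Lemma~\ref{lem:tail} and Proposition~\ref{prop:smoothness} apply as in Section~\ref{sec:superexp}.
\end{proof}

Both main theorems of \cite{Zhang} are now proved.

\subsection{The endpoint shell ratio}
\label{subsec:equality}

In the case of equality $\varepsilon_n$ is constant, so Lemma~\ref{lem:tail} is not available. We use the integral term of \eqref{eq:acceleration} in its place.

\begin{proof}[Proof of Theorem~\ref{thm:main-geometric} when $4\alpha-1=(\log2)/(2\log\Lambda)$]
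  In the notation of Section~\ref{sec:acceleration}, \eqref{eq:acceleration} gives
  \[
    2\int_0^\infty\|r(t)\|_{H_N^\alpha}^2\,\dd t\leq K.
  \]
  By \eqref{eq:one-step}, $x_n\leq|r_n|+x_{n-1}\cdot x_{n-1}$. Applying this inequality repeatedly to the last factor, down to $x_0\leq|r_0|$, yields
  \[
    x_n\leq|r_n|+\sum_{j=1}^nx_{n-1}x_{n-2}\cdots x_{n-j}\,|r_{n-j}|.
  \]
  By Lemma~\ref{lem:critical-norm} and the arithmetic--geometric mean inequality, the product $x_{n-1}\cdots x_{n-j}$ is at most $(K/j)^{j/2}$. Since $N_n^\alpha=\Lambda^{\alpha j}N_{n-j}^\alpha$, the triangle inequality in $\ell^2$ gives
  \[
    \|x\|_{H_N^\alpha}\leq C\|r\|_{H_N^\alpha},\qquad
    C:=1+\sum_{j\geq1}\Lambda^{\alpha j}(K/j)^{j/2}<\infty.
  \]
  Now $(x_n^2)'=2N_n^{2\alpha}x_nr_n$, and so
  \[
    \sum_{n\geq0}X_n^2
    \leq\sum_{n\geq0}x_n(0)^2
      +2\int_0^\infty\|x\|_{H_N^\alpha}\|r\|_{H_N^\alpha}\,\dd t
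    \leq K+CK.
  \]
  Therefore $X_n\to0$, and Proposition~\ref{prop:smoothness} applies.
\end{proof}

\end{document}
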